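\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\OP}{O_{\mathbb P}}
\newcommand{\oP}{o_{\mathbb P}}

\title{One-sample confidence balls for principal components\\ in the whole supercritical range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $n$ i.i.d.\ centered Gaussian observations in a separable Hilbert space, a spectral projector $P$ of bounded rank of their covariance operator, and its empirical version $\hat P$. From the eigenvalues of a single sample covariance operator, we construct a centering and a reference distribution that turn the loss $\|\hat P-P\|_2^2$ into an asymptotically uniform pivot. The condition on the spectrum is that an explicit number $\delta$ tends to zero. It allows the dimension and the effective rank to exceed $n$ and the spectral gap to vanish. In the spiked model, it says exactly that the spike lies above the critical Baik--Ben Arous--P\'ech\'e window. In the setting of Koltchinskii and Lounici, we obtain a normal limit from one sample in place of a Cauchy type limit from three, under weaker assumptions. For a simple eigenvalue with a fixed index, we also prove that $\delta\to0$ is necessary and sufficient for the sample eigenvalue to separate from its neighbors. This yields confidence balls that are asymptotically honest over all covariance operators for which the principal component is defined. The proofs follow the inverse Stieltjes transform of the Gram matrix through a sequence of rank one updates.
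\end{abstract}

\section{Introduction}

Let $X,X_1,\dots,X_n$ be i.i.d.\ centered Gaussian vectors in a separable Hilbert space $\mathbb H$ with covariance operator $\Sigma$, and let $\hat\Sigma:=n^{-1}\sum_{i\le n}X_i\otimes X_i$. Denote by $\lambda_1\ge\lambda_2\ge\dots$ and $\hat\lambda_1\ge\hat\lambda_2\ge\dots$ the eigenvalues of $\Sigma$ and $\hat\Sigma$, padded with zeros, and by $\theta_j,\hat\theta_j$ the corresponding orthonormal eigenvectors. For an eigenvalue $\mu>0$ of $\Sigma$, set
$$
\Delta:=\{j:\lambda_j=\mu\},\quad m:=\operatorname{card}(\Delta),\quad
P:=\sum_{j\in\Delta}\theta_j\otimes\theta_j,\quad \hat P:=\sum_{j\in\Delta}\hat\theta_j\otimes\hat\theta_j .
$$
To build a confidence ball for $P$ around $\hat P$, one needs a data-driven approximation of the distribution of the loss $D:=\|\hat P-P\|_2^2$.

This problem has been studied along two lines. The first is dimension-free and relies on perturbation theory. Koltchinskii and Lounici \cite{KLnew} found a pivot for $D$ based on three independent samples. Bootstrap and Bayesian methods were then developed by Naumov, Spokoiny and Ulyanov \cite{NSU}, Silin and Spokoiny \cite{SS}, and Jirak and Wahl \cite{JW}. In these papers $\Sigma$ needs no special structure, but its effective (or relative) rank must be small compared with $n$, and $\hat P$ is consistent.

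The second line uses random matrix theory in dimension $p\asymp n$. For finite rank perturbations of the identity, Bao, Ding, Wang and Wang \cite{BDWW} derived the fluctuations of sample eigenvectors, and adaptive tests, for spikes at distance at least $n^{-1/3+\varepsilon}$ from the threshold of Baik, Ben Arous and P\'ech\'e \cite{BBP}. Limit theorems for generalized spiked models with $p\asymp n$ are given in \cite{PZHB,YZ,HHY}, and further eigenspace tests for models with a spherical background in \cite{HYH,WYH}. The order of magnitude and the leading term of the loss have recently been studied by Tran and Vu \cite{TV} and by Dinh, Le and Ho \cite{DLH}.

We show that, for Gaussian data, one statistic serves in all these regimes. It is also valid in regimes that they leave out, such as an unknown spectrum with $p\gg n$, or a spike approaching the critical window arbitrarily closely. For each fixed principal component, we identify the exact range in which the sample eigenvalue is isolated. The data reveal whether $\Sigma$ is in this range, so the resulting confidence balls need no assumption on the spectrum. Several of the papers above allow non-Gaussian observations; we do not.

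We write $\|\cdot\|_\infty,\|\cdot\|_2,\|\cdot\|_1$ for the operator, Hilbert--Schmidt and nuclear norms, and $|\cdot|$ for the Euclidean norm. The relation $A\lesssim B$ means $A\le CB$ for a constant $C$, and $A\asymp B$ means that both $A\lesssim B$ and $B\lesssim A$. We write $A\sim B$ if $A/B\to1$, in probability if $A$ or $B$ is random.

\section{Inference for spectral projectors: a review of known results}

Let ${\bf r}(\Sigma):=\tr(\Sigma)/\|\Sigma\|_\infty$ be the effective rank. Let $\bar g$ be the distance from $\mu$ to the set consisting of $0$ and the other eigenvalues of $\Sigma$, and put
$$
B_n^2:=8m\sum_{j\notin\Delta}\frac{\mu^2\lambda_j^2}{(\mu-\lambda_j)^4}.
$$
Here and below, $\Sigma$ and $\mu$ may depend on $n$. Suppose that $m$ is bounded and
\begin{equation}\label{KLass}
\frac{\|\Sigma\|_\infty}{\bar g}=O(1),\qquad B_n\to\infty,\qquad \frac{{\bf r}(\Sigma)}{B_n\sqrt n}\to0 .
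\end{equation}
Then ${\bf r}(\Sigma)=o(n)$, and $n(D-\E D)/B_n$ is asymptotically standard normal \cite{KLnormal}. The main theorem of \cite{KLnew} is a data-driven version of this fact for $m=1$. If $\hat\theta,\tilde\theta,\bar\theta$ are the sample eigenvectors from three independent samples, then under \eqref{KLass}
$$
\frac{D-2(1-|\langle\hat\theta,\tilde\theta\rangle|)}{|\langle\hat\theta,\tilde\theta\rangle^2-\langle\tilde\theta,\bar\theta\rangle^2|}
$$
converges in distribution to a mixture of two Cauchy laws.

We will use three known facts. The first is the bound of \cite{KLconc}:
\begin{equation}\label{opnorm}
\E\|\hat\Sigma-\Sigma\|_\infty\lesssim\|\Sigma\|_\infty\Big(\sqrt{{\bf r}(\Sigma)/n}\vee{\bf r}(\Sigma)/n\Big).
\end{equation}
The second is that, for a standard normal vector $g$ and a symmetric matrix $A$,
\begin{equation}\label{quad}
\E^{1/p}|g^\top Ag-\tr A|^p\le C_p\|A\|_2,\qquad p\ge1 .
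\end{equation}
The third follows from the Carbery--Wright inequality \cite{CW}. If $Y$ is a polynomial of degree two in Gaussian variables with variance $\sigma^2>0$, then
\begin{equation}\label{anti}
\sup_{x\in\R}\PP\{|Y-x|\le t\sigma\}\lesssim\sqrt t,\qquad t>0.
\end{equation}

Some ingredients of our argument are borrowed. The statistic $\hat\omega_i$ below is a sample version of the overlap formula of Benaych-Georges and Nadakuditi \cite{BGN}; point estimators of this kind are due to Mestre \cite{Mestre} and Nadakuditi \cite{Nad}. The deterministic inverse Stieltjes transform that we approximate is that of Silverstein and Choi \cite{SC}, and our condition $N>0$ is a finite sample form of the distant spike condition of Bai and Yao \cite{BY}. Following a level set of the Stieltjes transform through rank one updates is the idea of the barrier method \cite{BSS,SV,CT}. Trace-centered quadratic forms in the resolvent of the Gram matrix are also used in \cite{DLH}.

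\section{Main results}

For $j\notin\Delta$, let $a_j:=\lambda_j/(\mu-\lambda_j)$. Define
\begin{equation}\label{delta}
N:=n-\sum_j a_j^2,\qquad A_q:=n+\sum_j a_j^q,\qquad
\delta:=\frac{A_4}{N^2}+\frac{A_3^2}{N^3},
\end{equation}
with $\delta:=\infty$ if $N\le0$.

\begin{assumption}\label{ass}
The multiplicity $m$ is bounded, $\Sigma\ne\mu P$, and $\delta\to0$ as $n\to\infty$.
\end{assumption}

If $\|\Sigma\|_\infty/\bar g=O(1)$ and ${\bf r}(\Sigma)=o(n)$, then $\delta\asymp1/n$. More generally, $\delta\to0$ if $\max_j|a_j|=o(\sqrt n)$ and $\limsup n^{-1}\sum_ja_j^2<1$, however large ${\bf r}(\Sigma)$ may be. In the spiked model $\Sigma=\operatorname{diag}(1+d,1,\dots,1)$ on $\R^{p+1}$, with $\mu=1+d$ and $p\to\infty$ at any rate,
\begin{equation}\label{bbp}
\delta\to0\quad\Longleftrightarrow\quad (n\wedge p)^{1/3}\Big(1-\frac{p}{nd^2}\Big)\to+\infty .
\end{equation}

Our statistics depend only on $\hat\lambda_1,\dots,\hat\lambda_n$, \emph{zeros included}. Below, $i$ ranges over $\Delta$ and $l$ over $\{1,\dots,n\}\setminus\Delta$. Set
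\begin{equation}\label{stats}
\hat s_{q,i}:=\sum_l\frac1{(\hat\lambda_i-\hat\lambda_l)^q},\qquad
\hat\omega_i:=\frac{\hat s_{1,i}}{\hat\lambda_i\hat s_{2,i}},\qquad
\hat h_{il}:=\frac{2}{\hat\lambda_i\hat s_{2,i}^2}\bigg(\frac{\hat s_{1,i}}{(\hat\lambda_i-\hat\lambda_l)^2}-\frac{\hat s_{2,i}}{\hat\lambda_i-\hat\lambda_l}\bigg),
\end{equation}
and $\hat D:=2\sum_i(1-\hat\omega_i)$. Let $\hat F$ be the conditional distribution function, given the data, of
$$
\sum_{i,l}\hat h_{il}Z_{il}^2 ,
$$
where $Z_{il}$ are i.i.d.\ standard normal and independent of the data. Since $\sum_l\hat h_{il}=0$, this distribution has mean zero. Its variance is $\hat\sigma^2:=2\sum_{i,l}\hat h_{il}^2$.

\begin{theorem}\label{th1}
Under Assumption \ref{ass}, $\tr(\hat PP)\sim mN/A_1$ and
$$
\hat F\big(\|\hat P-P\|_2^2-\hat D\big)\ \overset{d}{\longrightarrow}\ \operatorname{Uniform}[0,1].
$$
\end{theorem}

The theorem does not require $\hat P$ to be consistent, nor the loss to be asymptotically normal. To describe two situations in which it is normal, put
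$$
T_3:=\sum_ja_j^2(1+a_j),\qquad T_4:=\sum_ja_j^2(1+a_j)^2=\frac{B_n^2}{8m},\qquad V:=T_4+\frac{2T_3^2}{N}.
$$

\begin{theorem}\label{th2}
Let $m$ be bounded.
\begin{enumerate}
\item[(a)] If $\|\Sigma\|_\infty/\bar g=O(1)$, ${\bf r}(\Sigma)=o(n)$ and $B_n\to\infty$, then $\hat\sigma\sim B_n/n$.
\item[(b)] If $\delta\to0$, $n=O(V)$ and $\max_ja_j^4=o(V)$, then $\hat\sigma^2\sim8mV/A_1^2$.
\end{enumerate}
In both cases,
$$
\frac{\|\hat P-P\|_2^2-\hat D}{\hat\sigma}\ \overset{d}{\longrightarrow}\ \mathcal N(0,1).
$$
\end{theorem}

Part (a) strengthens the main theorem of \cite{KLnew}. It uses one sample, allows multiple eigenvalues, and estimates the scale consistently. It also replaces the last condition of \eqref{KLass} by ${\bf r}(\Sigma)=o(n)$, which is strictly weaker: take one eigenvalue equal to $1$ and $\lfloor n^{5/4}\rfloor$ eigenvalues equal to $n^{-1/2}$. Informally, this is possible because $\hat D$ follows the realized loss rather than its expectation. Part (b) covers the spiked model in the range \eqref{bbp} when $p/(nd^2)$ is bounded away from zero.

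We now turn to the converse. Fix $r\ge1$ and let $\mu=\lambda_r>0$ be simple. Put $\hat\delta:=\hat s_{4,r}/\hat s_{2,r}^2$. If $\hat g$ is the distance from $\hat\lambda_r$ to the nearest $\hat\lambda_l$, then
\begin{equation}\label{gap}
(\hat g^2\hat s_{2,r})^{-2}\le\hat\delta\le(\hat g^2\hat s_{2,r})^{-1}.
\end{equation}
Thus $\hat\delta$ is small exactly when $\hat\lambda_r$ is isolated on the scale $\hat s_{2,r}^{-1/2}$.

\begin{theorem}\label{th3}
Let $r$ be fixed and let $\mu=\lambda_r>0$ be simple. If $\delta\to0$, then $\hat\delta=\OP(\delta)$. If $\liminf\delta>0$, then $1/\hat\delta=\OP(1)$. In particular, $\hat\delta\to0$ in probability if and only if $\delta\to0$.
\end{theorem}

Fix $\alpha\in(0,1)$ and any positive sequence $\varepsilon_n\to0$. If $\hat\delta\le\varepsilon_n$, let $\mathcal B_n$ be the set of rank one orthogonal projectors $Q$ with
$$
\|\hat P-Q\|_2^2\le\hat D+\hat F^{-1}(1-\alpha).
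$$
Otherwise, let $\mathcal B_n$ consist of all rank one orthogonal projectors.

\begin{corollary}\label{cor}
For every fixed $r$,
$$
\liminf_{n\to\infty}\ \inf_\Sigma\ \PP_\Sigma\{\theta_r\otimes\theta_r\in\mathcal B_n\}\ge1-\alpha,
$$
where the infimum is over all covariance operators whose $r$-th eigenvalue is positive and simple. If $\delta=o(\varepsilon_n)$ and $\Sigma\neq\mu P$, then $\PP\{\hat\delta\le\varepsilon_n\}\to1$ and the coverage probability tends to $1-\alpha$.
\end{corollary}

\begin{remark}
Theorem \ref{th1} is false if $\delta\to0$ is replaced by $\limsup\delta\le c$, for any $c>0$. Take $\Sigma=\operatorname{diag}(1+d/\sqrt n,1)$ with $d>1$ fixed and $\mu=\lambda_1$. Then $\delta\to(d^2-1)^{-2}+(d^2-1)^{-3}$, which is arbitrarily small for large $d$. Let $\zeta:=\sqrt n(\hat\lambda_1-\hat\lambda_2)$. By the central limit theorem for $\hat\Sigma$, the pair $(\zeta,D)$ has a limit law with a positive density on $(0,\infty)\times(0,2)$. By \eqref{stats},
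$$
\hat\omega_1=\frac{\zeta^2}{1+\zeta^2}+\oP(1),\qquad \hat h_{12}=2\hat\omega_1(1-\hat\omega_1)+\oP(1),
$$
and the other $n-2$ weights equal $-\hat h_{12}/(n-2)$. So $\hat F$ is asymptotically the law of $\hat h_{12}(Z^2-1)$. With positive limiting probability, $D-\hat D$ falls below the support of this law, since this happens when $D<2(1+\zeta^2)^{-2}$. Every limit law of the pivot therefore has an atom at $0$. For weak identifiability in fixed dimension, see \cite{PRV}.
\end{remark}

\begin{remark}
Theorems \ref{th1} and \ref{th2} allow the position of $\mu$ in the spectrum to depend on $n$. The converse in Theorem \ref{th3} is proved only for a simple eigenvalue with a fixed index. We make no claim about optimal rates of convergence.
\end{remark}

\section{Proofs: preliminary lemmas}

For a symmetric $n\times n$ matrix $W$, let $G(z):=(z-W)^{-1}$ and $y_W(z):=\tr G(z)$. We call a real number $\rho$ outside the spectrum of $W$ a \emph{root} of $W$ if $y_W(\rho)=1$. Its \emph{index} is the number of eigenvalues of $W$ above $\rho$. Since $y_W$ decreases between its poles, there is at most one root of each index. Given a root, write $G:=G(\rho)$ and $s_q:=\tr G^q$, and let
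$$
z_W(y)=\sum_{q\ge0}c_q(y-1)^q
$$
be the local inverse of $y_W$ at $\rho$. Series reversion gives
\begin{equation}\label{rev}
c_0=\rho,\qquad c_1=-1/s_2,\qquad c_2=s_3/s_2^3,\qquad s_4=s_2^4(c_3+2s_2c_2^2).
\end{equation}
The first lemma describes how the coefficients $c_q$ change under a random rank one update.

\begin{lemma}\label{step}
There is a numerical constant $\gamma_0>0$ with the following property. Let $\rho$ be a root of a nonrandom matrix $W$, and let $M,\beta>0$ satisfy
\begin{equation}\label{hyp}
1/2\le Ms_2\le2,\qquad s_4\le(5\beta/M)^4,\qquad \gamma:=\beta^2/M\le\gamma_0 .
\end{equation}
Let $\ell\ge0$, $\ell\ne1$, $a:=\ell/(1-\ell)$, and suppose that $\alpha:=a/\beta\in[-1,1]$. Let $W_+:=W+\ell gg^\top$ with $g$ standard normal in $\R^n$. Then there is an event $\mathcal E$ with $\PP(\mathcal E^c)\lesssim\alpha^4\gamma^2$ on which $W_+$ has a root of index $\operatorname{index}(\rho)+I(\ell>1)$, with coefficients
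$$
c_q^+=c_q+a^{q+1}+\beta^{q+1}(\mathcal M_q+\mathcal R_q),\qquad q\ge0 .
$$
Here $\mathcal M_q$ is defined on the whole probability space and, with constants depending only on $q$,
$$
\E\mathcal M_q=0,\qquad \E\mathcal M_q^2\lesssim\alpha^2\gamma^2+\alpha^4\gamma,\qquad
\E|\mathcal R_q|I_{\mathcal E}\lesssim\alpha^2\gamma^{3/2}+|\alpha|^3\gamma .
$$
\end{lemma}

\begin{proof}
Write $z=\rho+Mx/\beta$, where $x$ is in the complex disc $\mathbb D:=\{|x|\le1/10\}$. Then $G(z)=G(I+xB)^{-1}$, where $B:=MG/\beta$ has $\|B\|_\infty\le5$. Put
$$
f(x):=\beta\,(y_W(z)-1),\qquad \xi(x):=\beta\,(g^\top G(z)g-y_W(z)).
$$
We have $f(0)=0$ and $f'(0)=-Ms_2\in[-2,-1/2]$. On $\mathbb D$,
$$
|f''(x)|=\frac{2M^2}{\beta}|\tr G(z)^3|\lesssim\frac{M^2}{\beta}\sqrt{s_2s_4}\lesssim\gamma^{1/2}.
$$
For small $\gamma_0$, it follows that $|f|\le3/10$ and $|f'|\asymp1$ on $\mathbb D$.

By \eqref{quad}, the $k$-th Taylor coefficient of $\xi$ has $L^p$-norm at most $C_p\beta\|GB^k\|_2$. This is $O(\gamma^{1/2})$ for $k=0$ and $O(5^k\gamma)$ for $k\ge1$. Hence $S:=\sup_{\mathbb D}|\xi|$ and $T:=\sup_{\mathbb D}(|\xi'|+|\xi''|)$ satisfy, for every fixed $p$,
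\begin{equation}\label{ST}
\|S\|_{L^p}\lesssim\gamma^{1/2},\qquad\|T\|_{L^p}\lesssim\gamma .
\end{equation}
Let $\mathcal E:=\{|\alpha|(S+T)\le1/10\}$. Markov's inequality with $p=4$ gives the bound on $\PP(\mathcal E^c)$. We now argue on $\mathcal E$, where $|\alpha(f+\xi)|\le2/5$.

We have
\begin{equation}\label{det}
\frac{\det(z-W_+)}{\det(z-W)}=1-\ell g^\top G(z)g=(1-\ell)\big(1-\alpha(f+\xi)\big).
\end{equation}
Taking logarithmic derivatives, we find that $f_+(x):=\beta(y_{W_+}(z)-1)$ is given by
$$
f_+=f-\gamma\phi,\qquad\phi:=\frac{\alpha(f'+\xi')}{1-\alpha(f+\xi)}.
$$
On $\mathbb D$,
$$
|\phi|\lesssim|\alpha|(1+T)\lesssim1,\qquad|\phi'|\lesssim|\alpha|(\gamma^{1/2}+T)+\alpha^2(1+T)^2 .
$$
Both $f$ and $f_+$ are within $O(\gamma^{1/2})$ of $f'(0)x$. By Rouch\'e's theorem, for $|u|\le1/40$ the equations $f(x)=u$ and $f_+(x_+)=u$ have unique solutions $x(u),x_+(u)\in\mathbb D$, which are analytic in $u$. By symmetry $x_+(0)$ is real, so it gives a root of $W_+$ in the same spectral gap of $W$ as $\rho$. By interlacing, the index increases by $0$ or $1$. It increases exactly when \eqref{det} is negative, that is, when $\ell>1$.

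Let $d:=x_+-x$. From $f(x_+)-f(x)=\gamma\phi(x_+)$ we get $|d|\lesssim\gamma|\alpha|(1+T)$, and then
$$
f'(x)\,d=\gamma\phi(x)+O\Big(\gamma^{1/2}|d|^2+\gamma|d|\sup_{\mathbb D}|\phi'|\Big).
$$
Put $\psi:=\alpha/(1-\alpha u)$. Since $f(x)=u$,
$$
\frac{\phi(x)}{f'(x)}=\frac{\psi}{1-\psi\xi}\Big(1+\frac{\xi'}{f'}\Big)=\psi+\mathcal M+O(\alpha^2ST+|\alpha|^3S^2),\qquad
\mathcal M:=\psi\frac{\xi'(x)}{f'(x)}+\psi^2\xi(x).
$$
Therefore
$$
z_{W_+}(1+u/\beta)-z_W(1+u/\beta)=\beta d/\gamma=\beta(\psi+\mathcal M+\mathcal R),
$$
where, uniformly in $|u|\le1/40$,
$$
|\mathcal R|\lesssim\alpha^2ST+|\alpha|^3S^2+\gamma(1+T)^3\big(\alpha^2\gamma^{1/2}+\alpha^2T+|\alpha|^3\big).
$$
The function $x(u)$ is nonrandom. So $\mathcal M(u)$ is defined everywhere, has mean zero, and satisfies $|\mathcal M|\lesssim|\alpha|T+\alpha^2S$. Let $\mathcal M_q,\mathcal R_q$ be the Taylor coefficients of $\mathcal M,\mathcal R$ in $u$. The claim follows from Cauchy's estimates and \eqref{ST}.
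\end{proof}

In the next lemma, $\ell_j\ge0$ are summable numbers different from $1$, and $a_j:=\ell_j/(1-\ell_j)$. The quantities $N,A_q,\delta$ are defined by \eqref{delta}. When $N>0$, we set
$$
\beta:=N^{1/2}\delta^{1/4},\quad\text{so that}\quad\beta^4=A_4+A_3^2/N,\qquad\qquad\alpha_j:=a_j/\beta .
$$
Note that $\sum_j\alpha_j^4\le1$, $\beta\ge n^{1/4}$ and $\delta\ge1/N$. Also $A_1\ge N$, because $a_j+a_j^2\ge0$.

\begin{lemma}\label{root}
Let $W:=\sum_j\ell_jg_jg_j^\top$, where $g_j$ are i.i.d.\ standard normal in $\R^n$, and suppose that $\delta\to0$. With probability tending to one, $W$ has a root $\rho$ of index $\operatorname{card}\{j:\ell_j>1\}$. For each fixed $q\ge0$,
\begin{equation}\label{coef}
c_q=(-1)^qn+\sum_ja_j^{q+1}+\OP(\beta^{q+1}\delta^{1/4}).
\end{equation}
In particular, $\rho\sim A_1$ and $s_2\sim1/N$. Let $w_1\ge\dots\ge w_n$ be the eigenvalues of $W$ and $b_k:=N/(\beta(\rho-w_k))$. Then
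\begin{equation}\label{power}
\sum_kb_k^4=\sum_j\alpha_j^4+\frac{2A_3^2/N-n}{\beta^4}+\oP(1),\qquad
\sum_kb_k^q=\sum_j\alpha_j^q+\oP(1)\quad(q\ge5).
\end{equation}
\end{lemma}

\begin{proof}
Let $W_k:=\sum_{j\le k}\ell_jg_jg_j^\top$, $N_k:=n-\sum_{j\le k}a_j^2$ and $\bar c_q(k):=(-1)^qn+\sum_{j\le k}a_j^{q+1}$. The matrix $W_0=0$ has the root $n$, with $z_{W_0}(y)=n/y$, so its coefficients are $\bar c_q(0)$. Suppose that $W_k$ has a root with
\begin{equation}\label{ind}
|c_q-\bar c_q(k)|\le\beta^{q+1},\qquad q=1,2,3 .
\end{equation}
We claim that \eqref{hyp} then holds with $M=N_k$, provided that $\delta$ is small. First, $\beta^2/N_k\le\delta^{1/2}$, so $2/3\le N_ks_2\le2$. Next, by the Cauchy--Schwarz inequality,
$$
|c_2|\le|A_3|+\sum_{j>k}|a_j|^3+\beta^3\le\beta^2N^{1/2}+\beta^2(N_k-N)^{1/2}+\beta^3\le3\beta^2N_k^{1/2}.
$$
Also $c_3\le2\beta^4$. By \eqref{rev}, $s_4\le16(2+36)\beta^4/N_k^4\le(5\beta/N_k)^4$, as claimed.

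Apply Lemma \ref{step} successively, conditionally on the past, with $\gamma_k:=\beta^2/N_{k-1}\le\delta^{1/2}$ at step $k$. Stop at the first step $k_*$ at which either the event $\mathcal E$ or \eqref{ind} fails. For $p>1$ we have $\sum_ka_k^2N_{k-1}^{-p}\le\int_N^\infty x^{-p}dx$. Consequently,
$$
\sum_k\alpha_k^2\gamma_k^2\le\delta^{1/2},\qquad\sum_k\alpha_k^2\gamma_k^{3/2}\le2\delta^{1/4},\qquad
\sum_k\alpha_k^4\gamma_k\le\delta^{1/2},\qquad\sum_k|\alpha_k|^3\gamma_k\le\delta^{1/4},
$$
the last bound again by Cauchy--Schwarz.

The probability that some event $\mathcal E$ fails up to step $k_*$ is therefore $O(\sum_k\alpha_k^4\gamma_k^2)=O(\delta)$. For each $q$, the stopped sum of the terms $\mathcal M_q$ is a martingale. By Doob's inequality, its maximum modulus has $L^2$-norm $O(\delta^{1/4})$. The stopped sum of the terms $|\mathcal R_q|I_{\mathcal E}$ has expectation $O(\delta^{1/4})$. Hence $\PP\{k_*<\infty\}\lesssim\delta^{1/4}$, and on $\{k_*=\infty\}$,
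$$
\sup_k|c_q(W_k)-\bar c_q(k)|=\OP(\beta^{q+1}\delta^{1/4}).
$$
On this event, almost surely, $W_k\to W$ and the roots of $W_k$ converge. They stay at distance at least $N/(5\beta)$ from the spectra. Their limit is thus a root of $W$ with the stated index, and \eqref{coef} follows. Together with \eqref{rev} and $|A_3|\le\beta^2N^{1/2}$, this gives the claims about $\rho$, $s_2$ and $\sum_kb_k^4$.

Finally, let $p_q:=\sum_kb_k^q$ and $\gamma:=\delta^{1/2}$. The function
$$
\beta\big(y_W(\rho+Nx/\beta)-1\big)=\gamma\sum_{q\ge2}p_q(-x)^{q-1}
$$
has the inverse $u\mapsto\gamma\sum_{q\ge2}c_{q-1}\beta^{-q}u^{q-1}$. We know that $\gamma p_2\sim1$, that $\gamma p_q=\OP(\gamma)$ for $q\ge4$, and that $\gamma|p_3|\le\gamma\sqrt{p_2p_4}=\OP(\gamma^{1/2})$. By series reversion, $\gamma c_{q-1}\beta^{-q}$ equals $\gamma p_q/(\gamma p_2)^q$ plus a linear combination, with coefficients $\OP(1)$, of products $\prod_i\gamma p_{q_i}$. Each product has at least two factors, with $q_i\ge3$ and $\sum_i(q_i-2)=q-2$. For $q\ge5$, each product is therefore $\OP(\gamma^{3/2})$. Since $n/\beta^q\le1/\beta\to0$, the second part of \eqref{power} follows from \eqref{coef}.
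\end{proof}

The last lemma describes what happens when the columns belonging to $\mu$ are added. Let $W$ be nonrandom and positive semidefinite, with a root $\rho$ of index $\nu$. Put
$$
s:=s_2,\qquad H:=G^2-sG,\qquad \mathsf H:=\frac{2H}{\rho s^2},\qquad\epsilon:=\frac{\|G\|_\infty}{\sqrt s}\vee\sqrt s .
$$
Note that $\tr H=0$. Let $\Gamma$ be an $n\times m$ matrix with i.i.d.\ standard normal entries. Let $\kappa_1\ge\dots\ge\kappa_n$ be the eigenvalues of $K:=W+\Gamma\Gamma^\top$, with orthonormal eigenvectors $v_1,\dots,v_n$. Take $\Delta:=\{\nu+1,\dots,\nu+m\}$ and $\omega_i:=|\Gamma^\top v_i|^2/\kappa_i$. Define the statistics \eqref{stats} with the $\kappa$'s in place of the $\hat\lambda$'s.

\begin{lemma}\label{cond}
If $m$ is bounded and $\epsilon\to0$, then, for $i\in\Delta$, we have $\omega_i\sim1/(\rho s)$ and
\begin{align}
2\sum_{i\in\Delta}(\hat\omega_i-\omega_i)&=\tr(\Gamma^\top\mathsf H\Gamma)+\OP(\epsilon\|\mathsf H\|_2),\label{rep}\\
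\Big\|\sum_{l\notin\Delta}\hat h_{il}v_lv_l^\top-\mathsf H\Big\|_2&=\OP(\epsilon\|\mathsf H\|_2).\label{weights}
\end{align}
If $m=1$, then also $\hat s_{4,i}/\hat s_{2,i}^2\le(1+\oP(1))s_4/s^2$.
\end{lemma}

\begin{proof}
Put $\eta:=s^{-1/2}$ and $\tau:=\|H\|_2$. We will repeatedly use
$$
\|G\|_\infty\vee s\le\epsilon/\eta,\qquad\tau\le(\|G\|_\infty+s)\|G\|_2\le2\epsilon s,\qquad\rho s-1=\tr(WG^2)\ge0 .
$$
By \eqref{quad},
$$
\Gamma^\top G\Gamma=I+\OP(1/\eta),\qquad\Gamma^\top G^2\Gamma=s(I+\OP(\epsilon)),\qquad\Gamma^\top H\Gamma=\OP(\tau).
$$
Also $\|H\Gamma\|_2=\OP(\tau)$.

\emph{Step 1: eigenvalues.} Let $Q(z):=\Gamma^\top G(z)\Gamma$. For fixed $L$ and real $|x|\le L\eta$,
$$
Q(\rho+x)=Q(\rho)-x\,\Gamma^\top G^2(I+xG)^{-1}\Gamma=I+\OP(1/\eta)-xs(I+\oP(1)),
$$
where the $\OP$ term does not depend on $L$. So $Q(\rho-L\eta)\succ I\succ Q(\rho+L\eta)$ with probability arbitrarily close to one if $L$ and $n$ are large. The two Schur complements of
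$\left(\begin{smallmatrix}z-W&\Gamma\\ \Gamma^\top&I\end{smallmatrix}\right)$
show that the number of eigenvalues of $K$ above $z$ equals that of $W$ plus the number of eigenvalues of $Q(z)$ above $1$. Hence $\kappa_i$, $i\in\Delta$, are the only eigenvalues of $K$ in $[\rho-L\eta,\rho+L\eta]$. Thus $x_i:=\kappa_i-\rho=\OP(\eta)$ and $\kappa_i=\rho(1+\OP(\epsilon))$.

\emph{Step 2: eigenvectors.} Let $J_i:=(I+x_iG)^{-1}=I+\OP(\epsilon)$, $G_i:=G(\kappa_i)=J_iG$ and $u_i:=\Gamma^\top v_i$. The eigenvalue equation reads $v_i=G_i\Gamma u_i$. Therefore
$$
\langle v_i,v_j\rangle=u_i^\top\Gamma^\top G^2J_iJ_j\Gamma u_j=s\,u_i^\top(I+\OP(\epsilon))u_j .
$$
It follows that
\begin{equation}\label{u}
s|u_i|^2=1+\OP(\epsilon),\qquad s\sum_{i\in\Delta}u_iu_i^\top=I+\OP(\epsilon).
\end{equation}
This proves the claim about $\omega_i$.

Define $e_i:=s/(1+x_is)$ and $H_i:=G_i^2-e_iG_i$. Then
\begin{equation}\label{mob}
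G_i-e_i=\frac{J_i(G-s)}{1+x_is},\qquad H_i=\frac{HJ_i^2}{1+x_is}.
\end{equation}
Let $U$ be the matrix with columns $v_j$, $j\in\Delta$. Since $(G-s)v_j=J_jH\Gamma u_j$, we obtain
\begin{equation}\label{small}
\|(G_i-e_i)U\|_2=\OP(\tau\eta),\qquad\|H_iU\|_2=\OP(\epsilon\tau).
\end{equation}
By \eqref{mob}, $\|H_i-H\|_2=\OP(\epsilon\tau)$. Since $\tr H=0$ and $\|J_i^2-I\|_2\lesssim|x_i|\|G\|_2=\OP(1)$, we also have $\tr H_i=\OP(\tau)$.

Moreover, $H_i=\sum_{k\ge0}x_i^kH^{(k)}$ with nonrandom matrices $H^{(k)}$, where $H^{(0)}=H$ and $\|H^{(k)}\|_2\le\binom{k+2}2(\epsilon/\eta)^k\tau$. Applying \eqref{quad} term by term, uniformly in $|x_i|\le L\eta$, we get
\begin{equation}\label{Hi}
\Gamma^\top H_i\Gamma-(\tr H_i)I=\Gamma^\top H\Gamma+\OP(\epsilon\tau).
\end{equation}

\emph{Step 3: the reduced resolvent.} Let
$$
\hat G_i:=\sum_{l\notin\Delta}\frac{v_lv_l^\top}{\kappa_i-\kappa_l},\qquad\Pi:=I-UU^\top,\qquad\Lambda:=\operatorname{diag}(\kappa_j-\kappa_i:j\in\Delta).
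$$
Put $W':=W-U\Lambda U^\top$ and $K':=W'+\Gamma\Gamma^\top$. Since $\|\Lambda\|_\infty\|G_i\|_\infty=\OP(\epsilon)$, the Woodbury formula gives
$$
G':=(\kappa_i-W')^{-1}=G_i-G_iURU^\top G_i,\qquad R:=(I+\Lambda U^\top G_iU)^{-1}\Lambda=\OP(\eta).
$$
From $(\kappa_i-K')U=0$ we get $U=G'\Gamma(\Gamma^\top U)$. So the square matrix $\Gamma^\top U$ is invertible and $\Pi G'\Gamma=0$. Hence $(\kappa_i-K')G'\Pi=\Pi$. Multiplying on the left by $\hat G_i$ and using $\hat G_i(\kappa_i-K')=\Pi$, we obtain the identity
\begin{equation}\label{red}
\hat G_i=\Pi G'\Pi=\Pi G_i\Pi-YRY^\top,\qquad Y:=\Pi G_iU=\Pi(G_i-e_i)U .
\end{equation}
By \eqref{small}, $\|YY^\top\|_1=\OP(\tau^2\eta^2)=\OP(\epsilon\tau)$. Hence $\|YRY^\top\|_1=\OP(\epsilon\tau\eta)$, which is also $\OP(\epsilon/\eta)$. Furthermore,
$$
(\Pi G_i\Pi)^2-e_i\Pi G_i\Pi=\Pi H_i\Pi-YY^\top,\qquad\|\Pi H_i\Pi-H_i\|_1\le2\|H_iU\|_1=\OP(\epsilon\tau).
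$$
As $\|G_i\|_\infty$ and $e_i$ are $\OP(\epsilon/\eta)$, we conclude that
\begin{equation}\label{nuc}
\|\hat G_i^2-e_i\hat G_i-H_i\|_1=\OP(\epsilon\tau).
\end{equation}
Next, $\tr G_i=1-x_i\tr(G^2J_i)=1+\OP(\epsilon)$, so \eqref{red} gives $\hat s_{1,i}=\tr\hat G_i=1+\OP(\epsilon)$. Let $\hat e_i:=\hat s_{2,i}/\hat s_{1,i}$. Taking the trace in \eqref{nuc} and using $\tr H_i=\OP(\tau)$, we get
\begin{equation}\label{e}
\hat e_i-e_i=\tr H_i+\OP(\epsilon\tau)=\OP(\tau),\qquad\hat e_i=s(1+\OP(\epsilon)).
\end{equation}

\emph{Step 4: conclusion.} The relation $v_i=G_i\Gamma u_i$ implies $1-e_i|u_i|^2=u_i^\top\Gamma^\top H_i\Gamma u_i$. By \eqref{u}, \eqref{Hi} and \eqref{e},
$$
\hat\omega_i-\omega_i=\frac{1-\hat e_i|u_i|^2}{\kappa_i\hat e_i}
=\frac{s\,u_i^\top\Gamma^\top H\Gamma u_i+\OP(\epsilon\tau)}{\rho s^2}.
$$
Summing over $i$ and using \eqref{u} proves \eqref{rep}. Next,
$$
\sum_{l\notin\Delta}\hat h_{il}v_lv_l^\top=\frac{2\hat s_{1,i}}{\kappa_i\hat s_{2,i}^2}\big(\hat G_i^2-\hat e_i\hat G_i\big).
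$$
The scalar factor is $2(1+\OP(\epsilon))/(\rho s^2)$, and $\|\hat G_i\|_2=\OP(\sqrt s)=\OP(\epsilon)$. So \eqref{weights} follows from \eqref{nuc}, \eqref{e} and the bound on $\|H_i-H\|_2$.

If $m=1$, then $\Lambda=0$ and $\hat G_i=\Pi G_i\Pi$. Thus $\hat s_{4,i}\le\tr G_i^4\sim s_4$, while $\hat s_{2,i}\sim s$.
\end{proof}

\section{Proofs: limit theorems}

For $\lambda_j>0$, let $g_j:=\lambda_j^{-1/2}(\langle X_k,\theta_j\rangle)_{k\le n}$. These are i.i.d.\ standard normal vectors in $\R^n$. Let $\Gamma$ have columns $g_j$, $j\in\Delta$, and put $\ell_j:=\lambda_j/\mu$. Then
$$
K:=\mu^{-1}\big(\langle X_k,X_{k'}\rangle\big)_{k,k'\le n}=W+\Gamma\Gamma^\top,\qquad W:=\sum_{j\notin\Delta}\ell_jg_jg_j^\top,
$$
and $W$ is independent of $\Gamma$. By the singular value decomposition of the data, $\kappa_i=n\hat\lambda_i/\mu$ and $\|P\hat\theta_i\|^2=\omega_i$. In particular,
$$
\tr(\hat PP)=\sum_{i\in\Delta}\omega_i,\qquad D-\hat D=2\sum_{i\in\Delta}(\hat\omega_i-\omega_i).
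$$
The statistics $\hat\omega_i,\hat h_{il},\hat\delta$ do not change when all eigenvalues are multiplied by the same constant.

If $\delta\to0$, Lemma \ref{root} provides a root of $W$ with index $\min\Delta-1$, for which
\begin{equation}\label{eps}
\rho\sim A_1,\qquad s\sim1/N,\qquad s_4/s^2=\OP(\delta),\qquad\epsilon=\OP(\delta^{1/4}).
\end{equation}
Lemma \ref{cond} thus applies conditionally on $W$.

\medskip\noindent{\bf Proof of Theorem \ref{th1}.}
The first claim follows from $\omega_i\sim1/(\rho s)$ and \eqref{eps}. Since $\Sigma\ne\mu P$, the matrix $W$ is almost surely not a multiple of the identity, and so $H=sG^2(W-\rho+1/s)\ne0$.

Let $Y:=\tr(\Gamma^\top\mathsf H\Gamma)$. Given $W$, it has variance $\sigma^2:=2m\|\mathsf H\|_2^2>0$ and a continuous distribution function $F$. Thus $F(Y)$ is exactly uniform. By \eqref{rep}, $D-\hat D=Y+\oP(\sigma)$. By \eqref{anti}, $F(D-\hat D)=F(Y)+\oP(1)$.

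Let $\hat{\mathsf H}_i:=\sum_l\hat h_{il}v_lv_l^\top$, and let $Z_i$, $i\in\Delta$, be standard normal vectors in $\R^n$, independent of each other and of the data. Given the data, $\sum_iZ_i^\top\hat{\mathsf H}_iZ_i$ and $\sum_iZ_i^\top\mathsf HZ_i$ have distribution functions $\hat F$ and $F$. All these matrices have trace zero. So the difference of the two sums has conditional second moment $2\sum_i\|\hat{\mathsf H}_i-\mathsf H\|_2^2$, which is $\oP(\sigma^2)$ by \eqref{weights}. Chebyshev's inequality and \eqref{anti} give $\sup_x|\hat F(x)-F(x)|=\oP(1)$. The theorem follows. \hfill$\square$

\medskip\noindent{\bf Proof of Theorem \ref{th2}.}
Assumption \ref{ass} holds in both cases. By \eqref{weights} and \eqref{eps},
$$
\hat\sigma^2\sim\sigma^2\sim\frac{8m}{A_1^2}\cdot\frac{\|H\|_2^2}{s^4}.
$$
By Lyapunov's theorem, applied conditionally on $W$, $Y/\sigma$ is asymptotically standard normal if $\|H\|_\infty=\oP(\|H\|_2)$. It remains to check this condition and to evaluate $\|H\|_2$.

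(a) Assume that $\mu=1$, so that $\|\Sigma\|_\infty\asymp\bar g\asymp1$. Then $\rho\sim1/s\sim A_1\sim n$. Renumber the $\ell_j$, $j\notin\Delta$, in decreasing order, and let $t_k:=w_k/n$. By \eqref{opnorm} applied to $(I-P)X$ and by Weyl's inequality, $\max_{k\le n}|t_k-\ell_k|=\oP(1)$. The eigenvalues $h_k$ of $H$ satisfy
$$
n^2h_k=ns\,\frac{t_k-t_*}{(\rho/n-t_k)^2},\qquad t_*:=\frac{\rho-1/s}{n}=\oP(1).
$$
In particular, $n^2\|H\|_\infty=\OP(1)$.

Let $S:=\sum_j\ell_j^2\asymp T_4$, so that $S=o(n)$, and let $\bar t:=n^{-1}\sum_kt_k$. We have $\E W_{12}^2=S$, $\E W_{12}^4\lesssim S^2$ and $\operatorname{Var}(W_{11})=2S$. The sum of squares of the off-diagonal entries of $W$ is a multiple of a $U$-statistic. Chebyshev's inequality for this sum and Markov's inequality for the diagonal give
$$
\sum_k(t_k-\bar t)^2=\|W/n-\bar tI\|_2^2\sim S.
$$
Since $\tr H=0$, the number $t_*$ is the mean of the $t_k$ with weights $(\rho/n-t_k)^{-2}$. With probability tending to one, these weights are of order one and Lipschitz in $t_k$. So $|t_*-\bar t|=\OP(S/n)$, whence $\sum_k(t_k-t_*)^2\sim S$.

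Fix a small $\vartheta>0$. For indices with $\ell_k>\vartheta$, we have $t_k-t_*\sim\ell_k$ uniformly. The other terms of $\sum_k(t_k-t_*)^2$ therefore add up to $\sum_{\ell_j\le\vartheta}\ell_j^2+\oP(S)$, and for them $(\rho/n-t_k)^{-4}=1+O(\vartheta)+\oP(1)$. Letting $\vartheta\to0$, we get
$$
n^4\|H\|_2^2\sim\sum_j\frac{\ell_j^2}{(1-\ell_j)^4}=T_4\to\infty .
$$
This proves (a).

(b) We have $A_3=N+T_3$ and $A_4=2n-N-2T_3+T_4$. Hence $\beta^4=2n+T_4+T_3^2/N\asymp V$. By \eqref{rev} and \eqref{coef},
$$
\frac{\|H\|_2^2}{s^4}=c_3+2sc_2^2-2c_2+\frac1s=A_4-2n+\frac{2A_3^2}N-2A_3+N+\oP(\beta^4)=V+\oP(V).
$$
Since $\max_j|\alpha_j|\to0$, formula \eqref{power} with $q=6$ gives $\|G\|_\infty=\oP(\beta/N)$. So
$$
\|H\|_\infty\le\|G\|_\infty^2+s\|G\|_\infty=\oP(\beta^2/N^2)=\oP(\|H\|_2).
$$
This proves (b). \hfill$\square$

\medskip\noindent{\bf Proof of Theorem \ref{th3}.}
The first claim follows from Lemma \ref{cond} and \eqref{eps}. Now let $\liminf\delta>0$. It is enough to show that $\PP\{\hat\delta\le\varepsilon_n\}\to0$ for every positive sequence $\varepsilon_n\to0$. We will apply Lemma \ref{root} to the whole Gram matrix, normalized by a suitable level $t>\lambda_r$. Constants may depend on $r$.

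\emph{Step 1: choice of the level.} Let $a_j(t):=\lambda_j/(t-\lambda_j)$. Define $N(t),A_q(t),\delta(t),\beta(t)$ from all the numbers $a_j(t)$, $j\ge1$. A superscript $\circ$ will mean that only the indices $j\ge r$ are used.

On $(\lambda_r,\infty)$, the function $\delta^\circ$ decreases continuously from $\infty$ to $2/n$. Choose $t_0$ with
$$
\delta^\circ(t_0)=\delta_0:=\varepsilon_n^{1/3}\vee n^{-1/2},
$$
and put $\beta_0:=\beta^\circ(t_0)$, $N_0:=N^\circ(t_0)$. For $t_0\le t\le t_0(1+1/\beta_0)$ and $j\ge r$ with $\lambda_j>0$,
$$
1\le\frac{a_j(t_0)}{a_j(t)}\le1+\frac{1+a_j(t_0)}{\beta_0}\le3 .
$$
Hence $0\le N^\circ(t)-N_0\le2A_3^\circ(t_0)/\beta_0\le2\beta_0N_0^{1/2}=o(N_0)$, and $\beta^\circ(t)\asymp\beta_0$.

Choose $t$ in this interval at distance at least $t_0/(2r\beta_0)$ from $\lambda_1,\dots,\lambda_{r-1}$. Then $|a_j(t)|\lesssim\beta_0$ for $j<r$. From now on, $a_j,N,A_q,\beta$ refer to this level $t$, and $\alpha_j:=a_j/\beta$. Restoring the first $r-1$ terms changes $N^\circ$ by $O(\beta_0^2)$ and $A_3^\circ$ by $O(\beta_0^3)$. Thus
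\begin{equation}\label{level}
N\sim N_0,\qquad\frac{A_3^2}N=\frac{(A_3^\circ)^2}{N^\circ}+o(\beta_0^4),\qquad
\beta^4=(\beta^\circ)^4+\sum_{j<r}a_j^4+o(\beta_0^4).
\end{equation}
In particular, $\beta\asymp\beta^\circ$ and $\delta(t)\asymp\delta_0\to0$.

\emph{Step 2: the eigenvalues near the root.} Apply Lemma \ref{root} with $\ell_j=\lambda_j/t$, $j\ge1$. Then $w_k=n\hat\lambda_k/t$ and $\sum_kb_k^2\sim\delta(t)^{-1/2}$. Let $\varphi$ be continuous and vanish near $0$. Approximating $\varphi(x)/x^6$ by polynomials on $[-2,2]$, we deduce from \eqref{power} that
$$
\sum_k\varphi(b_k)-\sum_j\varphi(\alpha_j)=\oP(1).
$$
Let $\nu<r$ be the index of the root. In both sequences $(b_k)$ and $(\alpha_k)$, the first $\nu$ terms are negative and nonincreasing, and the others are nonnegative and nonincreasing. Taking for $\varphi$ piecewise linear approximations of indicators of half-lines, we obtain $b_k-\alpha_k=\oP(1)$ for $k\le r$.

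Since $(A_3^\circ)^2/N^\circ\ge n$, \eqref{level} gives $2A_3^2/N-n\ge\frac12(A_3^2/N+n)+o(\beta^4)$. By \eqref{power} and the definition of $\beta$,
\begin{equation}\label{dust}
\sum_{k>r}b_k^4\ge\frac12\Big(1-\sum_{j\le r}\alpha_j^4\Big)+\oP(1).
\end{equation}
Passing to a subsequence, assume that $\alpha_j\to\bar\alpha_j$ for $j\le r$.

\emph{Step 3: the case $\bar\alpha_r=1$ is impossible.} In this case $a_r\sim\beta\to\infty$ and $\max_{j\ne r}|a_j|=o(\beta)$. For $j\ne r$,
$$
\frac{\lambda_j}{\lambda_r-\lambda_j}=a_j\Big(1+\frac{1+a_j}{a_r-a_j}\Big)=a_j\Big(1+O\Big(\frac{1+|a_j|}{\beta}\Big)\Big).
$$
Also $\sum_ja_j^2\le n$ and $n+\sum_j|a_j|^3\le A_3+2r\beta^3\lesssim\beta^2N^{1/2}$. So the three quantities $N$, $|A_3|$, $A_4$ of \eqref{delta}, computed for $\mu=\lambda_r$, are respectively at least $N-O(\beta N^{1/2})\sim N$, at most $O(\beta^2N^{1/2})$, and at most $O(\beta^4)$. This gives $\delta\lesssim\delta(t)\to0$, a contradiction.

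\emph{Step 4: conclusion.} We claim that, with probability tending to one, there is $k\ne r$ with
$$
|b_r|\wedge|b_k|\ge c\,\delta_0^{1/4},
$$
where $c>0$ does not depend on $n$. If $\sum_{j\le r}\bar\alpha_j^4<1$, this holds with $k=r+1$, by \eqref{dust}, since $b_r\geq b_{r+1}$ and $\sum_{k>r}b_k^4\le b_{r+1}^2\sum_kb_k^2$. If $\sum_{j\le r}\bar\alpha_j^4=1$, then \eqref{level} gives $\bar\alpha_r=\lim\beta^\circ/\beta>0$. By Step 3, $\bar\alpha_k\ne0$ for some $k<r$, and the claim follows from $b_j-\alpha_j=\oP(1)$, $j\le r$.

The points $x_l:=1/b_l$ are an affine image of the $\hat\lambda_l$. Let $R:=c^{-1}\delta_0^{-1/4}$ and $d:=\min_{l\ne r}|x_l-x_r|$. By the claim, $|x_r|\le R$ and $d\le2R$. Considering the cases $|x_l|\ge2R$ and $|x_l|<2R$ separately, we see that $d/|x_l-x_r|\le4R|b_l|$ for all $l\neq r$. Hence, with probability tending to one,
$$
\hat g^2\hat s_{2,r}=\sum_{l\ne r}\frac{d^2}{(x_l-x_r)^2}\le16R^2\sum_lb_l^2\lesssim\frac1{\delta_0}.
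$$
By \eqref{gap}, $\hat\delta\gtrsim\delta_0^2\ge\varepsilon_n^{2/3}$, so $\hat\delta>\varepsilon_n$ for large $n$. \hfill$\square$

\medskip\noindent{\bf Proof of Corollary \ref{cor}.}
If $\Sigma=\mu P$, then $D=\hat D=0$, all weights vanish, and $P\in\mathcal B_n$. Any sequence of other covariance operators has a subsequence along which either $\delta\to0$ or $\liminf\delta>0$. In the first case, Theorem \ref{th1} gives $\PP\{D\le\hat D+\hat F^{-1}(1-\alpha)\}\to1-\alpha$. In the second case, Theorem \ref{th3} gives $\PP\{\hat\delta>\varepsilon_n\}\to1$, so the coverage probability tends to one. This proves the uniform bound. The last assertion follows from $\hat\delta=\OP(\delta)$ and Theorem \ref{th1}. \hfill$\square$

\end{document}
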